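\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ML}{\mathrm{ML}}
\newcommand{\dM}{\mathrm{DMor}}
\newcommand{\extdM}{\mathrm{DMor}_{\leftrightarrow}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\nxt}{\lozenge}
\newcommand{\liff}{\leftrightarrow}

\title{Boolean basis and formula size in transitive modal logics:\\
depth, width, and a quasi-polynomial gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over which Kripke structures does bi-implication shorten modal formulae, and by how much? Berkholz, Kuske, and Schwarz showed that its elimination has exponential cost in the logic $\mathrm T$ and polynomial cost in $\mathrm{S5}$. Pfau proved an exponential lower bound for $\mathrm{S4}$.

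We determine the cost for transitive structures under every restriction of depth and width. It is polynomial if the depth is bounded. For unbounded depth, it is exponential as soon as width two is allowed. For width one, that is, for the logics $\mathrm{K4.3}$ and $\mathrm{S4.3}$, it is $n^{\Theta(\log n/\log\log n)}$. These logics thus have two succinctness classes that are not exponentially separated. We also show that a class of preorders that is closed under replacing worlds by clusters has a single succinctness class if, and only if, its depth is bounded. This covers every class of preorders that is first-order definable without equality.
\end{abstract}

\section{Introduction}

Bi-implication can be removed from a propositional formula at polynomial cost, because propositional formulae can be balanced \cite{Spi71,Pra75}. Berkholz, Kuske, and Schwarz \cite{BKS25} studied the same problem for modal logic. They proved that, up to a polynomial, every finite complete Boolean basis is as succinct as the De~Morgan basis or as its extension with bi-implication. There are therefore at most two \emph{succinctness classes}. The two are exponentially far apart over reflexive Kripke structures and coincide over equivalence relations, and the authors asked where the change takes place. Pfau \cite{Pfa26} showed that the gap is still exponential over preorders and over reflexive symmetric structures, and that it vanishes over transitive symmetric structures.

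These results concern individual classes of structures, and each of them finds either polynomial or exponential cost. Two questions remain. Which property of the accessibility relation is responsible for the gap? And is a gap, where it exists, always exponential?

We study these questions for transitive relations. Equivalence relations are the preorders of depth one, and our first result is that every finite bound on the depth makes the two succinctness classes collapse. At the other end, we prove an exponential gap already for partial orders of width two.

The main part of the paper deals with the remaining case of linear structures. Here the answer is of a new kind: eliminating bi-implication from a formula of size $n$ costs $n^{\Theta(\log n/\log\log n)}$. The upper bound rests on a structural property of linear structures. A formula with one hole agrees, throughout any given structure, with one of four De~Morgan formulae that use the hole at most four times. For the lower bound, we build formulae in rounds. Apart from an additive term, each round multiplies the size by $(\log n)^{O(1)}$, while it multiplies the size needed over the De~Morgan basis by $n^{\Omega(1)}$.

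The lower bound for linear structures transfers to every class of preorders of unbounded depth in which worlds may be replaced by clusters. For all classes with this closure property, depth alone decides whether there are one or two succinctness classes. We do not know whether the closure property can be dropped; see the conclusion.

\paragraph{Related work}
The closest results are those of \cite{BKS25} and \cite{Pfa26} described above. Pfau also treats computation tree logic. Van Ditmarsch et al.\ \cite{DFHI14} proved exponential lower bounds on the size of modal formulae for contingency logic, and Fern\'andez-Duque and Iliev \cite{FI17} proved such bounds over transitive structures for spatial operators.

We use several known ideas. The rules for separating classes of structures in Section~\ref{sec:depth} come from the games of Karchmer and Wigderson \cite{KW90} and of Adler and Immerman \cite{AI03}. The strategy in that section extends the balancing argument for $\mathrm{S5}$ from \cite{BKS25}. Cutting a syntax tree into small contexts goes back to Spira \cite{Spi71} and Brent \cite{Bre74}. The lower bound in Section~\ref{sec:linear} regards a formula as a partially ordered automaton (cf.\ \cite{BF80}) and iterates a composition, in the spirit of Karchmer, Raz, and Wigderson \cite{KRW95}; it does not depend on their conjecture. The formulae in Section~\ref{sec:two} are those of \cite{BKS25} with a separate variable for each level.

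\section{Definitions and results}

We write $[n]=\{1,\dots,n\}$. Logarithms are to base two.

\paragraph{Formulae}
For a set $F$ of Boolean functions, the formulae of $\ML[F]$ are built from propositional variables, the functions in $F$, and $\nxt$. The size $|\varphi|$ is the number of nodes of the syntax tree. Let $\dM=\{\lnot,\land,\lor,\top,\bot\}$ and $\extdM=\dM\cup\{\liff\}$. A \emph{formula} is an element of $\ML[\extdM]$, and a \emph{De~Morgan formula} is an element of $\ML[\dM]$. We abbreviate $\nxt^+\varphi=\varphi\lor\nxt\varphi$ and $\square^+\varphi=\lnot\nxt^+\lnot\varphi$.

Sub-formulae are always understood as occurrences. A \emph{$\nxt$-sub-formula} is one of the form $\nxt\lambda$. We call $\lambda$ its \emph{body}, and the maximal $\nxt$-sub-formulae of $\lambda$ its \emph{children}. The body is a Boolean combination of variables and children that uses each child once. In a De~Morgan formula, a child is \emph{positive} or \emph{negative} if it lies under an even or odd number of negations within the body. The body is then increasing or decreasing, respectively, in the truth value of that child.

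\paragraph{Structures}
Formulae are evaluated as usual in pointed Kripke structures $(W,R,V,\iota)$. We say that $u$ \emph{sees} $v$ if $(u,v)\in R$. All structures in this paper are transitive. Two worlds lie in the same \emph{cluster} if they are equal or see each other.

Consider the substructure \emph{generated} by $\iota$, which consists of $\iota$ and the worlds that $\iota$ sees. The \emph{depth} is the supremum of the lengths of sequences of its worlds in which each world sees the next one, but not conversely. The \emph{width} is the supremum of the sizes of sets of its worlds in which no world sees another one. The transitive structures of width one determine the logic $\mathrm{K4.3}$, and the reflexive ones among them determine $\mathrm{S4.3}$ \cite{CZ97}.

\paragraph{Succinctness}
For a class $\cS$ of pointed structures, let $\kappa_\cS(n)$ be the least number such that every formula of size at most $n$ is equivalent over $\cS$ to a De~Morgan formula of size at most $\kappa_\cS(n)$. This quantity is increasing in $n$ and in $\cS$. Expanding every bi-implication gives $\kappa_\cS(n)\le 3^n$.

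A Boolean function is \emph{locally monotone} if it is increasing or decreasing in each of its arguments. The following result explains why it suffices to study $\kappa_\cS$.

\begin{thm}[{\cite[Theorem~3.2]{BKS25}}]\label{T:BKS}
Let $F$ and $G$ be finite sets of Boolean functions, where $G$ is complete. Suppose that $F$ contains only locally monotone functions, or that $G$ contains a function that is not locally monotone. Then every formula of $\ML[F]$ is equivalent, over all Kripke structures, to a formula of $\ML[G]$ of polynomial size.
\end{thm}

Two finite complete bases belong to the same \emph{succinctness class} wrt.\ $\cS$ if there are polynomial translations over $\cS$ in both directions. By Theorem~\ref{T:BKS}, there is one class if $\kappa_\cS$ is polynomially bounded, and there are two otherwise.

\paragraph{Results}
Our main theorem is the following.

\begin{thm}\label{T:main}
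Let $d,k\in\{1,2,\dots,\infty\}$. Let $\cS$ be the class of all transitive structures, or of all reflexive and transitive structures, of depth at most $d$ and width at most $k$.
\begin{enumerate}
\item If $d<\infty$, then $\kappa_\cS(n)\le n^{O(d)}$.
\item If $d=\infty$ and $k=1$, then $\kappa_\cS(n)=n^{\Theta(\log n/\log\log n)}$.
\item If $d=\infty$ and $k\ge2$, then $\kappa_\cS(n)=2^{\Theta(n)}$.
\end{enumerate}
\end{thm}

The rate in the second case is invariant under polynomial changes of size. By Theorem~\ref{T:BKS}, it is therefore the cost of translating from any basis in the more succinct class to any basis in the other one.

For $M\ge1$, the \emph{$M$-fold inflation} of a preorder $(W,R)$ is the preorder on $W\times[M]$ in which $(u,i)$ sees $(v,j)$ whenever $u$ sees $v$. It satisfies the same equality-free first-order sentences as $(W,R)$, and it has the same partial order of clusters. Hence any class of preorders defined by such sentences, or by an arbitrary condition on the order of clusters, is closed under inflations.

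\begin{thm}\label{T:criterion}
Let $\cF$ be a class of preorders that is closed under inflations, and let $\cS$ be the class of all pointed structures based on members of $\cF$. Then there is just one succinctness class wrt.\ $\cS$ if, and only if, the depth of the structures in $\cS$ is bounded. If it is unbounded, then $\kappa_\cS(n)\ge n^{\Omega(\log n/\log\log n)}$.
\end{thm}

\section{Bounded depth: just one succinctness class}\label{sec:depth}

\begin{thm}\label{T:depth}
If $\cS$ is a class of transitive structures of depth at most $d$, then $\kappa_\cS(n)\le(2n)^{O(d)}$, where the implied constant is absolute.
\end{thm}

For classes $A$ and $B$ of pointed structures, let $D(A,B)$ be the least height of the syntax tree of a De~Morgan formula that is true on $A$ and false on $B$. A \emph{successor} of a pointed structure is obtained by moving the initial world to a world that it sees. The following rules correspond to the atoms, to $\lnot$, to $\lor$ and $\land$, and to $\nxt$.
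\begin{itemize}
\item[(S1)] $D(A,B)=0$ if $A$ or $B$ is empty, or if some variable is true on $A$ and false on $B$.
\item[(S2)] $D(B,A)\le 1+D(A,B)$.
\item[(S3)] $D(A_0\cup A_1,B_0\cup B_1)\le 2+\max_{i,j}D(A_i,B_j)$.
\item[(S4)] $D(A,B)\le1+D(A',B')$ if every member of $A$ has a successor in $A'$ and all successors of members of $B$ belong to $B'$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:depth}]
Fix a formula $\varphi$ of size at most $n$. A formula \emph{splits} $A$ and $B$ if it is true on one of these classes and false on the other. A sub-formula of $\gamma$ is \emph{testable} if it begins with $\nxt$ or lies in the scope of no $\nxt$ of $\gamma$.

A \emph{position} consists of two classes $A$ and $B$ of transitive structures of depth at most $d$, a sub-formula $\gamma$ of $\varphi$ that splits them, and a set of \emph{marked} sub-formulae of $\gamma$. Each marked sub-formula has to be testable and have a constant truth value on $A\cup B$. A node of $\gamma$ is \emph{live} if it belongs to no marked sub-formula. The \emph{weight} of the position is the number of live nodes. Its \emph{level} is the maximal depth in $A$ plus the maximal depth in $B$.

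The position is \emph{finished} if $A$ or $B$ is empty or if $\gamma$ is a variable. In that case $D(A,B)\le1$. In an unfinished position, $\gamma$ is not constant on $A\cup B$, so the weight is positive.

We use two operations on unfinished positions. Each produces four positions whose level is not larger. By (S2)--(S4), $D(A,B)$ exceeds the largest of the four new values of $D$ by at most a constant.

\emph{Testing} a testable sub-formula $\delta$. Divide both $A$ and $B$ according to the truth value of $\delta$. On two of the four resulting pairs, $\delta$ is constant, and we mark it. The other two pairs are split by $\delta$. There we replace $\gamma$ by $\delta$ and keep the marks within $\delta$.

\emph{Stepping}, if $\gamma=\nxt\gamma'$. Up to symmetry, $\gamma$ is true on $A$. Let $A'$ consist of the successors of members of $A$ that satisfy $\gamma'$, and let $B'$ consist of all successors of members of $B$. Then $\gamma'$ splits $A'$ and $B'$. Let $A_0\subseteq A'$ consist of the successors obtained by a move within a cluster, and let $A_1=A'\setminus A_0$. Define $B_0$ and $B_1$ likewise. Leaving a cluster reduces the depth. So the three pairs other than $(A_0,B_0)$ are finished or have smaller level, and for them we erase all marks. For $(A_0,B_0)$ we keep the marks. This is allowed because all marked sub-formulae begin with $\nxt$, and such formulae are constant on clusters.

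We claim that, from a position of weight $\ell$, a bounded number of operations leads to positions that are finished, have smaller level, or have weight at most $\ell/2$. Let $\beta$ be a minimal sub-formula of $\gamma$ that contains more than $\ell/2$ live nodes. Proceed as follows, and stop as soon as one of the three goals is reached.
\begin{enumerate}
\item If $\beta$ lies in the scope of a $\nxt$, test the smallest $\nxt$-sub-formula $\delta$ that properly contains $\beta$. If $\delta$ gets marked, the weight drops below $\ell/2$. Otherwise $\delta$ becomes the current formula, and we step. Afterwards, $\beta$ lies in the scope of no $\nxt$.
\item Test $\beta$. If it gets marked, the weight drops below $\ell/2$. Otherwise $\beta$ becomes the current formula.
\item If $\beta$ is atomic, the position is finished. If it begins with $\nxt$, step. Otherwise test its immediate sub-formulae in turn. If all of them get marked, then $\beta$ is constant on $A\cup B$ and the position is finished. In all remaining cases, the current formula is an immediate sub-formula of $\beta$, so the weight is at most $\ell/2$.
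\end{enumerate}
This proves the claim. Weights are at most $n$, and there are at most $2d$ levels. Hence $D(A,B)=O(d\log(2n))$ in every position. Applying this to the models of $\varphi$ and of $\lnot\varphi$ in $\cS$ proves the theorem.
\end{proof}

\section{Width one: a quasi-polynomial gap}\label{sec:linear}

In this section, $\kappa$ stands for $\kappa_\cS$, where $\cS$ is the class of all transitive structures of width one.

\begin{thm}\label{T:linear}
We have $\kappa(n)\le n^{O(\log n/\log\log n)}$. Conversely, $\kappa_{\cS'}(n)\ge n^{\Omega(\log n/\log\log n)}$ holds already for the class $\cS'$ of finite reflexive and transitive structures of width one.
\end{thm}

The proof has three steps. Section~\ref{SS:four} analyses formulae with one hole. Section~\ref{SS:upper} derives the upper bound from this analysis. Section~\ref{SS:lower}, which is independent of the other two, constructs the hard formulae. The results are collected in Section~\ref{SS:collect}.

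\subsection{Four candidates for a context}\label{SS:four}

Fix a transitive structure that is \emph{connected}, meaning that of any two distinct worlds one sees the other. We apply $\nxt$ and $\nxt^+$ to sets of worlds in the obvious way. A set $X$ is \emph{persistent} if $\nxt X\subseteq X$. By transitivity, all sets $\nxt Y$ and $\nxt^+Y$ are persistent. Connectedness yields:
\begin{equation}\label{eq:sees}
\text{if $X$ is persistent and $u\notin X$, then every world of $X$ sees $u$.}
\end{equation}
In particular, the persistent sets are linearly ordered by inclusion.

A \emph{stage} is a map $f(X)=\nxt\bigl((\alpha\cap X)\cup(\beta\setminus X)\bigr)$ on persistent sets, where $\alpha$ and $\beta$ are arbitrary sets of worlds. We say that $f$ \emph{resets} $X$ if $\beta\not\subseteq X$.

\begin{lem}\label{L:stage}
Let $f$ be a stage and $X$ a persistent set.
\begin{itemize}
\item[(a)] If $f$ does not reset $X$, then $f(X)=\nxt(\alpha\cap X)\subseteq X$.
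\item[(b)] If $f$ resets $X$, then $f(X)=\nxt(\beta\setminus X)=\nxt\beta=f(\emptyset)$.
\item[(c)] At most one value of $f$ is a proper subset of $\nxt\beta$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is immediate. In (b), \eqref{eq:sees} gives $\nxt X\subseteq X\subseteq\nxt(\beta\setminus X)$, so the worlds of $X$ contribute nothing to $f(X)$ or to $\nxt\beta$.

For (c), let $f(X)\subsetneq\nxt\beta$. By (b), $X$ is not reset, so it contains $B=\nxt^+\beta$. If $\alpha\cap X$ contained a world outside $B$, then \eqref{eq:sees} would give $f(X)\supseteq B\supseteq\nxt\beta$. Hence $\alpha\cap X=\alpha\cap B$, and $f(X)=\nxt(\alpha\cap B)$ does not depend on $X$.
\end{proof}

Now let $f_1,\dots,f_m$ be stages with parameters $\alpha_j,\beta_j$, where $m\ge1$. Let
\[
P_0(X)=X,\qquad P_j(X)=\nxt\bigl(\alpha_j\cap P_{j-1}(X)\bigr),\qquad E_j=f_m\cdots f_j(\emptyset).
\]
Put $Q=\nxt^+(\beta_1\cup\dots\cup\beta_m)$. For $0\le\ell\le j\le m$, let $X_{\ell,j}=f_j\cdots f_{\ell+1}(Q)$, so that $X_{\ell,\ell}=Q$. Finally, define
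\[
U=\bigcup_{0\le\ell<j\le m}\Bigl(X_{\ell,m}\cap\nxt^+(\beta_j\setminus X_{\ell,j-1})\Bigr),
\qquad
V=\bigcap_{0\le\ell\le m}X_{\ell,m}.
\]

\begin{lem}\label{L:four}
For every persistent set $X$, the set $f_m\cdots f_1(X)$ is one of $P_m(X)$, $E_1$, $U$, and $V$.
\end{lem}

\begin{proof}
Let $\cX_j=\{X_{\ell,j}\mid 0\le\ell\le j\}$. This is a chain of subsets of $Q$. We say that $\ell$ is \emph{reset by stage $j$} if $f_i$ resets $X_{\ell,i-1}$ for some $i$ with $\ell<i\le j$.

We first show, by induction on $j$, that in this case at most one member of $\cX_j$ is a proper subset of $X_{\ell,j}$. Such a member differs from $Q$, so it lies in $f_j(\cX_{j-1})$. If $f_j$ resets $X_{\ell,j-1}$, then the claim follows from Lemma~\ref{L:stage}(b) and (c). Otherwise, $\ell$ is reset by stage $j-1$. Moreover, $f_j$ resets no superset of $X_{\ell,j-1}$, and therefore maps all of them to supersets of $X_{\ell,j}$. By induction, at most one member of $\cX_{j-1}$ remains. This proves the claim.

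Suppose that $\ell$ is reset by stage $m$, and let the last reset be caused by $f_j$. Then $X_{\ell,m}\subseteq X_{\ell,j}=\nxt(\beta_j\setminus X_{\ell,j-1})$. If $\ell$ is never reset, then all sets $\beta_j\setminus X_{\ell,j-1}$ are empty. Hence $U$ is the union of the sets $X_{\ell,m}$ for which $\ell$ is reset by stage $m$. By the claim, these sets are among the two smallest members of $\cX_m$. So each of them equals $V$ or $U$.

Now let $Y_j=f_j\cdots f_1(X)$, with $Y_0=X$. If no $f_j$ resets $Y_{j-1}$, then $Y_m=P_m(X)$. Otherwise let $j$ be least such that $f_j$ resets $Y_{j-1}$.

\emph{Case 1, $Q\subseteq X$.} Since $Q\not\subseteq Y_{j-1}$, there is $\ell<j-1$ with $Q\subseteq Y_\ell$ and $Q\not\subseteq Y_{\ell+1}=\nxt(\alpha_{\ell+1}\cap Y_\ell)$. By \eqref{eq:sees}, we have $\alpha_{\ell+1}\cap Y_\ell\subseteq Q$. Hence $Y_{\ell+1}=\nxt(\alpha_{\ell+1}\cap Q)=X_{\ell,\ell+1}$. Thus $\ell$ is reset by stage $j$, and $Y_m=X_{\ell,m}\in\{U,V\}$.

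\emph{Case 2, $X\subsetneq Q$.} The sets $\nxt^+\beta_i$ form a chain with union $Q$. Let $i$ be least with $\nxt^+\beta_i=Q$. Then
\[
Y_{i-1}\subseteq X\cup\nxt\beta_1\cup\dots\cup\nxt\beta_{i-1}\subsetneq Q .
\]
So $f_i$ resets $Y_{i-1}$, and $Y_i=\nxt\beta_i$. The same argument applies to $\emptyset$ in place of $X$. Hence $Y_m=E_1$.
\end{proof}

A \emph{context} is a formula $C(x)$ with exactly one occurrence of a reserved variable $x$.

\begin{lem}\label{L:context}
There is a constant $c\in\mathbb N$ with the following property. For every $s\ge2$ and every context $C(x)$ of size at most $s$, there are De~Morgan formulae $C_0(x),\dots,C_4(x)$ of size at most $s^c\kappa(cs)$ such that:
\begin{itemize}
\item[(i)] $x$ occurs at most $s^c$ times in $C_0$, and at most four times in each of $C_1,\dots,C_4$;
\item[(ii)] in every connected transitive structure, $C_0$ and at least one of $C_1,\dots,C_4$ hold in exactly the same worlds as $C$.
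\end{itemize}
\end{lem}

\begin{proof}
If $x$ lies in the scope of no $\nxt$ in a context $\theta$, then
\begin{equation}\label{eq:shannon}
\theta(x)\equiv\bigl(x\land\theta(\top)\bigr)\lor\bigl(\lnot x\land\theta(\bot)\bigr).
\end{equation}
If $C$ itself is such a context, we translate $C(\top)$ and $C(\bot)$ and use \eqref{eq:shannon} for all five formulae. Otherwise
\[
C(x)=\theta_{m+1}\bigl(\nxt\theta_m(\cdots\nxt\theta_1(\nxt\theta_0(x))\cdots)\bigr)
\]
for contexts $\theta_j$ of this kind. Put $X=\nxt\theta_0(x)$. For $j\in[m]$, the context $\nxt\theta_j$ defines a stage $f_j$ with $\alpha_j=\theta_j(\top)$ and $\beta_j=\theta_j(\bot)$.

Suppose $m\ge1$. The sets $\alpha_j$, $\beta_j$, $E_j$, and $X_{\ell,j}$ are defined by formulae of size $O(s)$ that do not contain $x$. Replace these by De~Morgan formulae of size $\kappa(O(s))$. The four expressions in Lemma~\ref{L:four} then become De~Morgan formulae built from $s^{O(1)}$ such pieces and at most one copy of $X$.

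Next let $\rho_j=\nxt^+(\beta_j\land\lnot P_{j-1}(X))$. At every world, $f_m\cdots f_1(X)$ agrees with
\[
\Bigl(P_m(X)\land\bigwedge_{i\in[m]}\lnot\rho_i\Bigr)\lor
\bigvee_{j\in[m]}\Bigl(E_j\land\rho_j\land\bigwedge_{i<j}\lnot\rho_i\Bigr).
\]
To see this, pass to the substructure generated by that world. The least $j$ for which $\rho_j$ holds is the first stage at which a reset occurs in this substructure, and Lemma~\ref{L:stage} applies. The displayed formula has $s^{O(1)}$ pieces and copies of $X$. It gives rise to $C_0$, and the previous four give rise to $C_1,\dots,C_4$. If $m=0$, we take $X$ itself for all five.

Finally, we supply $\theta_0$ and $\theta_{m+1}$ using \eqref{eq:shannon}, again translating the parts without $x$. Each of the two applications doubles the number of occurrences of $x$.
\end{proof}

\subsection{The upper bound}\label{SS:upper}

We regard a formula as a tree of \emph{parts}. A part is a formula of size at most $s$ (a leaf), a context of size at most $s$ (with one argument), or one of the operators $\lnot,\nxt,\land,\lor,\liff$.

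\begin{lem}\label{L:parts}
A formula of size $n>s$ can be assembled from at most $8n/s-4$ parts.
\end{lem}

\begin{proof}
Let $\chi$ be a minimal sub-formula of size greater than $n-s$. The given formula is $C(\chi)$ for a context $C$ of size at most $s$, and $\chi$ is not atomic. We use one part for $C$ and one for the top operator of $\chi$.

The immediate sub-formulae of $\chi$ have size at most $n-s$ each and less than $n$ in total. If none of them is larger than $s$, we need at most four parts. If exactly one is, induction gives at most $3+8(n-s)/s-4$ parts. If two are, it gives at most $2+8n/s-8$.
\end{proof}

\begin{prop}\label{P:recursion}
For $2\le s<n$, we have $\kappa(n)\le 2^{O(n/s)}\cdot s^{O(1)}\cdot\kappa(cs)$.
\end{prop}

\begin{proof}
Assemble a formula $\varphi$ of size at most $n$ from $p\le8n/s$ parts, and let $Z=s^c\kappa(cs)$. A \emph{choice} $\pi$ assigns a number in $[4]$ to each context among these parts. For every choice $\pi$ and every part $v$, we define a De~Morgan formula $v_\pi$ bottom-up.
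\begin{itemize}
\item For a leaf, take a translation of size at most $\kappa(s)$.
\item For an operator, apply it to the formulae of its arguments, expanding $\liff$.
\item For a context $C$ with argument $u$, let $v_\pi=C_{\pi(v)}(u_\pi)$.
\end{itemize}
Each step uses its arguments at most four times, so $|v_\pi|\le2^{O(p)}Z$. Let $G_\pi$ be the conjunction, over all context parts $v=C$ with argument $u$, of the formulae
\[
\square^+\bigl(v_\pi\liff C_0(u_\pi)\bigr),
\]
with $\liff$ expanded. Let $o$ be the root part, and put $\psi=\bigvee_\pi(G_\pi\land o_\pi)$. Since $C_0$ uses its argument at most $s^c$ times and there are at most $4^p$ choices, $|\psi|\le2^{O(p)}s^cZ$.

Consider a transitive structure of width one. We may assume that it is generated by its initial world, so it is connected. If $G_\pi$ holds in the initial world, then, by induction, each $v_\pi$ holds in the same worlds as the sub-formula of $\varphi$ rooted at $v$. Conversely, Lemma~\ref{L:context}(ii) lets us pick $\pi$ bottom-up so that $G_\pi$ holds. Hence $\psi$ and $\varphi$ agree in the initial world.
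\end{proof}

\subsection{The lower bound}\label{SS:lower}

\paragraph{Words and states}
A \emph{valuation} is a finite set of variables. A \emph{word} is a finite sequence $w=X_1\cdots X_j$ of non-empty finite sets of valuations. It describes the structure with clusters $X_1,\dots,X_j$ in which a world of $X_i$ sees all worlds of $X_1,\dots,X_i$. Appending clusters does not change the truth of formulae in the old worlds.

A formula that begins with $\nxt$ is constant on each cluster. It \emph{holds after $w$} if it holds in the last cluster of $w$; no such formula holds after the empty word. The \emph{state} $\sigma_\psi(w)$ is the set of $\nxt$-sub-formulae of $\psi$ that hold after $w$. A valuation $x\in X$ is the \emph{sole witness} of $\nxt\lambda$ in $wX$ if it is the only world of the last cluster $X$ that satisfies $\lambda$. We need three facts.
\begin{itemize}
\item[(W1)] $\sigma_\psi(w)\subseteq\sigma_\psi(wX)$.
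\item[(W2)] $\nxt\lambda$ belongs to $\sigma_\psi(wX)$ if, and only if, it belongs to $\sigma_\psi(w)$ or some valuation in $X$ satisfies $\lambda$ when the children take their values from $\sigma_\psi(wX)$. Thus $\sigma_\psi(w)$ and $X$ determine $\sigma_\psi(wX)$ and all sole witnesses in $wX$.
\item[(W3)] Let $X'=X\setminus\{x\}$ be non-empty. If $\sigma_\psi(wX')\ne\sigma_\psi(wX)$, then $x$ is the sole witness in $wX$ of some $\nxt$-sub-formula of $\psi$.
\end{itemize}
For (W3), apply (W2) to a minimal sub-formula on which the two states differ.

Fix an integer $h\ge4$, and put
\[
K=2^h,\qquad \ell=2h+4,\qquad m=2^\ell=16K^2,\qquad r=9h^2 .
\]

\begin{prop}\label{P:lower}
For $0\le k\le h$, there are a finite set $V_k$ of variables, a formula $\varphi_k$ over $V_k$ that begins with $\nxt$, and a random pair $(w^0,w^1)$ of words over $V_k$, taking finitely many values, with the following properties.
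\begin{itemize}
\item[(a)] If no variable of $V_k$ occurs in the words $u$ and $u'$, then $\varphi_k$ holds after $uw^1u'$, but not after $uw^0u'$.
\item[(b)] For every De~Morgan formula $\psi$ with $|\psi|\le K^k$ and every word $u$,
\[
\Pr\bigl[\sigma_\psi(uw^0)\ne\sigma_\psi(uw^1)\bigr]\le\tfrac12 .
\]
\item[(c)] $|\varphi_k|\le(c_0h^3)^k\,4^h$ for an absolute constant $c_0$.
\end{itemize}
\end{prop}

For $k=0$, take $\varphi_0=\nxt p$ and the one-world words $w^0=\{\emptyset\}$ and $w^1=\{\{p\}\}$. Part (b) holds because a formula of size one has no $\nxt$-sub-formula. The rest of this subsection is the step from $k<h$ to $k+1$.

The idea is as follows. First, $r$ copies of the previous construction produce a key that no small formula can guess. The appearance of this key starts a clock. The last cluster then asks for the exact reading of the clock. Bi-implications can extract each bit of the reading from one copy of the key test. A De~Morgan formula with few large sub-formulae can only locate the reading in one of few intervals.

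\paragraph{The words}
Put $L=K^k$ and $N=KL$. Take $r$ copies $\varphi_k^{(1)},\dots,\varphi_k^{(r)}$ of $\varphi_k$ on disjoint sets of variables, with independent random pairs $(w_i^0,w_i^1)$. The set $V_{k+1}$ consists of all these variables and of new variables $a,b,z,q_1,\dots,q_r,y_1,\dots,y_\ell$.

A \emph{key} is an element of $\{0,1\}^r$, identified with a subset of $\{q_1,\dots,q_r\}$. We also identify the numbers in $[m]$ with the subsets of $\{y_1,\dots,y_\ell\}$. Consider the clusters
\[
A=\bigl\{\{a\}\cup e'\mid e'\text{ a key}\bigr\},\qquad
B=\bigl\{\{b\}\bigr\},\qquad
Z=\bigl\{\{z\}\cup e'\cup t'\mid e'\text{ a key},\ t'\in[m]\bigr\}.
\]
Choose a key $e$ and a number $t\in[m]$ uniformly and independently of everything else. Let $A^-$ be $A$ without $\{a\}\cup e$, and let $Z^-$ be $Z$ without $\{z\}\cup e\cup t$. With $v=w_1^{e_1}\cdots w_r^{e_r}$, the new pair is
\[
w^0=v\,(A^-B)^N(AB)^t\,Z^-,\qquad w^1=v\,(A^-B)^N(AB)^t\,Z .
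\]

\paragraph{The formula, and proof of (a) and (c)}
Let $\mu=\bigwedge_{i\in[r]}(q_i\liff\varphi_k^{(i)})$. Let $u$ and $u'$ be as in (a). By induction, a world that comes after $uv$ satisfies $\mu$ precisely if its key is $e$.

Write $p_j$ for $b$ if $j$ is odd and for $a$ if $j$ is even. For a set $J\subseteq[2m]$, define $D_0=\nxt(a\land\mu)$ and, for $j\in[2m]$,
\[
D_j=\begin{cases}
\nxt\bigl((p_j\lor z)\land D_{j-1}\bigr)&\text{if }j\notin J,\\
\nxt\bigl((p_j\lor z)\land(p_j\liff D_{j-1})\bigr)&\text{if }j\in J.
\end{cases}
\]
Before the cluster $Z$ or $Z^-$, both forms behave like $\nxt(p_j\land D_{j-1})$. The formula $D_0$ becomes true in the first full cluster $A$, and each further cluster makes one more $D_j$ true. So after $(AB)^t$, exactly $D_0,\dots,D_{2t-1}$ hold.

In the cluster $Z$ or $Z^-$, each $D_j$ with $j\ge2t$ takes the value of $D_{j-1}$ if $j\notin J$, and the opposite value if $j\in J$. Hence $D_{2m}$ holds there precisely if $J$ has an even number of elements $j\ge2t$. By deciding the membership of $2m,2m-2,\dots,2$ in turn, we can make this any prescribed Boolean function of $t$. For $i\in[\ell]$, let $D^{(i)}$ be the formula $D_{2m}$ for the function ``$y_i\in t$''. Put
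\[
\varphi_{k+1}=\nxt\Bigl(z\land\mu\land\bigwedge_{i\in[\ell]}\bigl(y_i\liff D^{(i)}\bigr)\Bigr).
\]
The only world that can satisfy its body is $\{z\}\cup e\cup t$, and it does so if it is present. This proves (a). Moreover,
\[
|\varphi_{k+1}|\le(\ell+1)\,|\mu|+O(\ell m)\le O(h^3)\cdot\bigl(|\varphi_k|+4^h\bigr),
\]
which gives (c).

\paragraph{Proof of (b)}
Fix a word $u$ and a De~Morgan formula $\psi$ with $|\psi|\le N$. A $\nxt$-sub-formula of $\psi$ is \emph{light} if its size is at most $L$, and \emph{heavy} otherwise. It is \emph{ordinary} if it is light, or if it has exactly one heavy child and replacing this child by a constant reduces its size to at most $L$. All other $\nxt$-sub-formulae are \emph{special}.

There are at most $2K$ special sub-formulae. Indeed, a special one with at most one heavy child has at least $L$ nodes outside its heavy child. These sets of nodes are pairwise disjoint, so there are at most $K$ such sub-formulae. They include all leaves of the forest of heavy sub-formulae. Hence fewer than $K$ sub-formulae have two or more heavy children.

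The only \emph{reduct} of a light sub-formula is that sub-formula itself. The two \emph{reducts} of a heavy ordinary sub-formula are obtained by replacing its heavy child by $\top$ and by $\bot$. There are at most $2N$ reducts, each of size at most $L$. A reduct \emph{suspects} a key if a valuation with this key is its sole witness in one of the words
\[
uv(AB)^jA\quad\text{and}\quad uv(AB)^jZ\qquad(0\le j\le N+m).
\]

\medskip\noindent\textit{Claim 1. The probability that some reduct suspects $e$ is at most $1/4$.}

\smallskip
Fix a reduct $\chi$. Given the pairs $(w_i^0,w_i^1)$, let $n_i$ be the number of different states $\sigma_\chi(uw_1^{e_1}\cdots w_i^{e_i})$ as $e_1,\dots,e_i$ vary. Condition on the first $i-1$ pairs. By (W2) and the induction hypothesis (b), each of the $n_{i-1}$ states gives rise to two different states with probability at most $1/2$, and to one state otherwise. Hence $\mathbb E[n_r]\le(3/2)^r$.

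By (W2), the state $\sigma_\chi(uv)$ determines the keys that $\chi$ suspects, and there are at most $2(N+m+1)$ of them. So for fixed pairs, at most $2(N+m+1)n_r$ of the $2^r$ values of $e$ lead to $e$ being suspected by $\chi$. We have $N\le2^{h^2}$, $m+1\le2^{h^2}$, and $(3/4)^3<1/2$. Summing over all reducts bounds the probability by
\[
2N\cdot2(N+m+1)\cdot(3/4)^r\le2^{2h^2+3}\cdot2^{-3h^2}\le\tfrac14 .
\]
This proves Claim 1.

\medskip
From now on, fix the pairs and a key $e$ that no reduct suspects. It remains to show that at most $m/4$ values of $t$ are \emph{bad}, meaning that $\sigma_\psi(uw^0)\ne\sigma_\psi(uw^1)$. Let $v'=uv(A^-B)^N$, and write
\[
\sigma_t=\sigma_\psi\bigl(v'(AB)^t\bigr)\quad(0\le t\le m),\qquad
\tau_t=\sigma_\psi\bigl(v'(AB)^tZ\bigr)\quad(1\le t\le m).
\]
Since $\psi$ has fewer than $N$ $\nxt$-sub-formulae, one of the $N$ rounds $A^-B$ leaves the state unchanged. By (W1) and (W2), it follows that
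\begin{equation}\label{eq:stable}
\sigma_\psi(v'A^-)=\sigma_\psi(v'B)=\sigma_0 .
\end{equation}

\noindent\textit{Claim 2. For $0\le t\le m$, each light sub-formula has the same value after the three words $v'$, $v'(AB)^t$, and $uv(AB)^{N+t}$.}

\smallskip
Let $\chi$ be light. All its $\nxt$-sub-formulae are reducts and do not suspect $e$. So (W3) gives $\sigma_\chi(uv(AB)^jA^-)=\sigma_\chi(uv(AB)^jA)$ for $j\le N+m$. By (W2) and induction on $j\le N+m$, the state of $\chi$ after $uv(AB)^j$ does not change if some of the $j$ clusters $A$ are replaced by $A^-$. Together with \eqref{eq:stable}, this proves Claim 2.

\medskip
By (W1), the light sub-formulae also keep these values after the intermediate clusters $A$. By (W2), their values in $\tau_t$ do not depend on $t$. Call a $\nxt$-sub-formula \emph{active} if it belongs to $\sigma_m\setminus\sigma_0$. The next claim is where the De~Morgan basis matters.

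\medskip\noindent\textit{Claim 3. If $\delta$ is ordinary and active, then it has a heavy child that is active and positive.}

\smallskip
By Claim 2, $\delta$ is heavy. Let $\gamma$ be its heavy child, and consider the body of $\delta$ with all children evaluated according to $\sigma_0$. By \eqref{eq:stable}, this body is false on $A^-$ and on $B$. It is also false on $\{a\}\cup e$. Otherwise this valuation would be the sole witness of a reduct of $\delta$ in $uv(AB)^NA$, by Claim 2.

The light children keep their values while $(AB)^m$ is read. So $\delta$ can only become true because $\gamma$ changes from false to true, and this change turns the body from false to true at some valuation. Hence $\gamma$ is active and positive. This proves Claim 3.

\medskip
Let $s(\delta)$ be the number of special sub-formulae of $\delta$, including $\delta$ itself if it is special. Let $c(\delta)$ be the number of changes in the sequence of truth values of $\delta$ in $\tau_1,\dots,\tau_m$. By induction, Claim 3 shows that $s(\delta)\ge1$ for every active $\delta$.

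\medskip\noindent\textit{Claim 4. We have $c(\delta)\le s(\delta)$ for every $\nxt$-sub-formula $\delta$.}

\smallskip
We use induction on $\delta$. For light $\delta$, we have $c(\delta)=0$. For heavy $\delta$, (W2) shows that its value in $\tau_t$ is the disjunction of its value in $\sigma_t$ and of a function $g$ of the values of its heavy children in $\tau_t$. The function $g$ does not depend on $t$, and the value in $\sigma_t$ is increasing in $t$.

If $\delta$ is special, this gives $c(\delta)\le1+\sum_\gamma c(\gamma)\le s(\delta)$, where $\gamma$ ranges over its children.

Now let $\delta$ be ordinary with heavy child $\gamma$. If $\delta$ is not active, its value in $\sigma_t$ is constant, so $c(\delta)\le c(\gamma)$. If it is active, then by Claim 3 the function $g$ is constant or the identity. In the first case, $c(\delta)\le1\le s(\delta)$. In the second case, the sequence for $\delta$ is obtained from that for $\gamma$ by overwriting a final segment with ``true''. The sequence for $\gamma$ already ends with ``true'', since $\gamma\in\sigma_m\subseteq\tau_m$. So the number of changes does not grow, and $c(\delta)\le c(\gamma)\le s(\delta)$. This proves Claim 4.

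\medskip
Let $t$ be bad. By (W3), $\{z\}\cup e\cup t$ is the sole witness of some $\delta$ in $v'(AB)^tZ$. Suppose that $\delta$ is ordinary. A heavy child is constant on the last cluster, so the same valuation is the sole witness of a reduct of $\delta$. By Claim 2 and (W2), this remains true in $uv(AB)^{N+t}Z$. Then $e$ is suspected, a contradiction.

So $\delta$ is special. Which valuations in $Z$ satisfy its body depends only on the values of its children in $\tau_t$. By Claim 4, this tuple of values takes at most $1+\sum_\gamma c(\gamma)\le s(\delta)\le2K$ forms as $t$ varies. Each form yields at most one sole witness, and hence at most one bad $t$. As there are at most $2K$ special sub-formulae, at most $4K^2=m/4$ values of $t$ are bad. Together with Claim 1, this proves (b) and completes the proof of Proposition~\ref{P:lower}.\qed

\subsection{Proofs of Theorems~\ref{T:linear} and~\ref{T:criterion}}\label{SS:collect}

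\begin{proof}[Proof of Theorem~\ref{T:linear}]
Apply Proposition~\ref{P:recursion} with $s=\lceil n/\log n\rceil$. For large $n$, it gives
\[
\kappa(n)\le n^{O(1)}\cdot\kappa\bigl(\lfloor n/\sqrt{\log n}\rfloor\bigr).
\]
After $O(\log n/\log\log n)$ iterations, the argument is below $\sqrt n$. Thus
\[
\log\kappa(n)\le\log\kappa(\lfloor\sqrt n\rfloor)+O(\log^2n/\log\log n).
\]
When this inequality is iterated, the error terms decrease geometrically. This proves the upper bound.

For the lower bound, take $k=\lfloor h/\log h\rfloor$ in Proposition~\ref{P:lower}. By (c), $|\varphi_k|\le2^{c_1h}$ for a constant $c_1$. Let $\psi$ be a De~Morgan formula that agrees with $\varphi_k$ in all worlds of all words. Then so does $\nxt\psi$, because $\varphi_k$ begins with $\nxt$. By (a), we always have $\sigma_{\nxt\psi}(w^0)\ne\sigma_{\nxt\psi}(w^1)$. Now (b) yields
\[
|\psi|\ge K^k=2^{\Omega(h^2/\log h)}.
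\]
For large $n$, choose $h=\lfloor(\log n)/c_1\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
If the depth is bounded, apply Theorems~\ref{T:depth} and~\ref{T:BKS}. Suppose that it is unbounded. By the previous proof, it suffices to show that formulae that are equivalent over $\cS$ agree in all worlds of every word $X_1\cdots X_j$.

Choose $(W,R)\in\cF$ with worlds $u_1,\dots,u_j$ such that $u_{i+1}$ sees $u_i$, but not conversely. For $u\in W$, let $f(u)$ be the largest $i$ such that $u$ sees $u_i$, and let $f(u)=1$ if there is none. Then $f(u_i)=i$, and $f$ does not increase along $R$. Moreover, every world $u$ sees, for each $i\le f(u)$, a world with $f$-value $i$: itself if $i=f(u)$, and $u_i$ otherwise.

Choose $M$ and surjections $g_i\colon[M]\to X_i$. Map the world $(u,i)$ of the $M$-fold inflation to the world $g_{f(u)}(i)$ of the cluster $X_{f(u)}$, and give it the valuation of its image. This map is onto. It also sends the set of worlds seen by any world onto the set of worlds seen by its image. So it is a surjective bounded morphism and preserves the truth of all formulae. Since the inflation belongs to $\cF$, the claim follows.
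\end{proof}

\section{Width two: an exponential gap}\label{sec:two}

In this section, we consider the formulae
\[
\varphi_0=q_0\qquad\text{and}\qquad\varphi_i=q_i\land(p\liff\nxt\varphi_{i-1}),
\]
so that $|\varphi_n|=5n+1$.

\begin{thm}\label{T:two}
Let $n\ge1$. Every De~Morgan formula that is equivalent to $\varphi_n$ over the finite partial orders of width at most two contains at least $2^n$ occurrences of $\nxt$.
\end{thm}

For $s\in\{+,-\}^n$, we define a structure $S_s$. Its worlds are $b_0$, $x_0$, and $a_i,b_i,x_i$ for $i\in[n]$. Its relation is the reflexive and transitive closure of the edge $x_0\to b_0$ and of the edges
\[
a_i\to b_{i-1},\qquad b_i\to a_i,\qquad b_i\to x_{i-1},\qquad x_i\to a_i,\qquad
x_i\to x_{i-1}\ \text{ if }s_i=+ .
\]
The variable $q_0$ holds in $x_0$ only, and $q_i$ holds in $a_i$, $b_i$, and $x_i$ for $i\in[n]$. The variable $p$ holds in every $a_i$ and in those $x_i$ with $s_i=+$.

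This is a partial order of width at most two. Indeed, the worlds $a_i$ and $b_i$ form a chain, and $x_j$ sees $x_i$ for $j\ge i+2$. Three incomparable worlds would therefore consist of $x_i$, $x_{i+1}$, and a member of the chain. But the only members of the chain that can be incomparable with $x_i$ are $b_i$ and $a_{i+1}$, and those for $x_{i+1}$ are $b_{i+1}$ and $a_{i+2}$.

By induction, $\varphi_i$ holds in $x_i$ and nowhere else. This is because $a_i$ does not see $x_{i-1}$, while $b_i$ does, and $x_i$ does precisely if it satisfies $p$.

Call a formula $\nxt\lambda$ \emph{$i$-critical} if it is true in $x_i$ and false in $b_i$. The only world seen by $x_i$ but not by $b_i$ is $x_i$ itself, so $\lambda$ is then true in $x_i$. A \emph{path} is a sequence of $\nxt$-sub-formulae, each of which is a child of the previous one.

\begin{lem}\label{L:path}
Let $i\in[n]$, and let $\delta_0$ be an $i$-critical De~Morgan formula. There is a path $\delta_0,\dots,\delta_k$ with $k\ge1$ such that
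\begin{itemize}
\item all its members are false in $b_{i-1}$, and $\delta_k$ is $(i-1)$-critical;
\item some member is true in $b_i$, and the first such member is a positive child if $s_i=+$ and a negative child if $s_i=-$.
\end{itemize}
\end{lem}

\begin{proof}
Let $y=a_i$ if $s_i=+$, and $y=b_i$ otherwise. Then $x_i$ and $y$ satisfy the same variables. Both see $a_i$, and hence all worlds seen by $b_{i-1}$. The only further worlds that they can see are $x_{i-1}$, $x_i$, and $y$. The body of $\delta_0$ is true in $x_i$ and false in $y$.

Suppose that the body of $\delta_j$ is true in $u$ and false in $u'$, where $\{u,u'\}=\{x_i,y\}$. Then $\delta_j$ has a child $\delta_{j+1}=\nxt\lambda$ that is either positive, true in $u$, and false in $u'$, or negative, true in $u'$, and false in $u$. In both cases, $\delta_{j+1}$ is false in $a_i$ and in $b_{i-1}$.

If $\lambda$ holds in $x_{i-1}$, then $\delta_{j+1}$ is $(i-1)$-critical, and we stop. Otherwise $\lambda$ holds in $x_i$ or in $y$. By reflexivity, it does not hold in both, so we can continue. The process terminates because the formulae get smaller.

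The last member is true in $b_i$, since $b_i$ sees $x_{i-1}$. Let $\delta_j$ be the first member that is true in $b_i$. Then $j\ge1$, and the body of $\delta_{j-1}$ is false in $y$. So $\delta_j$ was chosen with $u=x_i$ and $u'=y$. If $s_i=+$, then $\delta_j$ is false in $y=a_i$, so it is positive. If $s_i=-$, then it is true in $y=b_i$, so it is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Let $\psi$ be a De~Morgan formula equivalent to $\varphi_n$. Then $\nxt\psi$ is $n$-critical in every $S_s$. Applying Lemma~\ref{L:path} for $i=n,\dots,1$ and concatenating the paths gives a path $\pi_s$ that starts in $\nxt\psi$ and ends in a $\nxt$-sub-formula of $\psi$.

The members obtained at a level $j>i$ are false in $b_{j-1}$, and hence in $b_i$. So the first member of the whole path $\pi_s$ that is true in $b_i$ has the sign $s_i$. The substructure generated by $b_i$ depends only on $s_1,\dots,s_{i-1}$. Thus $\pi_s$ and $s_1,\dots,s_{i-1}$ determine $s_i$, and by induction $\pi_s$ determines $s$. A path from $\nxt\psi$ is determined by its last member. Hence the $2^n$ paths end in $2^n$ different $\nxt$-sub-formulae of $\psi$.
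\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first case is Theorem~\ref{T:depth}, and the second is Theorem~\ref{T:linear}. The third follows from Theorem~\ref{T:two} and the bound $\kappa_\cS(n)\le3^n$.
\end{proof}

\section{Conclusion}

For transitive structures restricted by depth and width, the cost of eliminating bi-implication takes exactly three forms: polynomial, $n^{\Theta(\log n/\log\log n)}$, and exponential. The middle one occurs for $\mathrm{K4.3}$ and $\mathrm{S4.3}$, so a modal logic can have two succinctness classes and still admit sub-exponential translations. For classes of preorders closed under inflations, bounded depth characterises the collapse of the two classes.

We have not been able to remove the closure assumption from this characterisation. Our lower bound for width one uses large clusters. For $\mathrm{Grz.3}$ and $\mathrm{GL.3}$, the logics of finite reflexive and of finite strict linear orders, we obtain only the upper bound. The map $f$ in the proof of Theorem~\ref{T:criterion} shows that bounded depth is the criterion for \emph{all} classes of preorders if, and only if, $\mathrm{Grz.3}$ has two succinctness classes. Our lower bounds also use a growing number of propositional variables, and we leave open how the rates change when this number is fixed.

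\end{document}
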